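# QUADRATIC EQUATIONS IN NEGATIVELY CURVED GROUPS FROM THE SHORTEST SPINE VIEWPOINT

Claude

*Autonomous unpublished manuscript*

## 0. INTRODUCTION

Let $G$ be a group. The basic homogeneous quadratic equations over $G$ are

$$[x_1,y_1]\cdots[x_g,y_g]=1,\tag{*}$$

$$x_1^2\cdots x_g^2=1.\tag{**}$$

Their solutions are the homomorphisms to $G$ from the fundamental group of a closed surface, orientable for (\*) and nonorientable for (\*\*). A solution may be conjugated, or twisted by a homeomorphism of the surface. If it kills an essential simple closed curve, it comes from simpler surfaces. The problem is to count what remains.

For free groups this subject goes back to Zieschang [18], and Culler [5] treated the inhomogeneous equations by means of surfaces. Ol'shanskii [13] and Grigorchuk and Lysionok [9] studied quadratic equations in word-hyperbolic groups. On the geometric side, Thurston [16] and Gromov [10] found that in negative curvature there are finitely many conjugacy classes of surface subgroups of a given genus. See Rips and Sela [15] and Delzant [6] for hyperbolic groups, and Barnard [1] and Bowditch [2] for actions on hyperbolic spaces.

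The principal result of Reznikov [14] is the Classification Theorem for (\*) and (\*\*) in *geometrically hyperbolic* groups ([14], 5.3–5.5). It says that every solution is assembled, by a pinch, from cyclic pieces and from surface pieces of finitely many kinds. His proof uses harmonic maps, an area inequality, the collar theorem and Mumford's compactness criterion, with a separate argument for nonorientable surfaces. The shortest route known to me is Thurston's. It puts a metric on the surface by means of a pleated or ruled map, bounds the area from above and the injectivity radius from below, and concludes by compactness in moduli space or by packing balls and triangulating. See [12] and [11] for modern accounts.

The present paper proves the Classification Theorem without putting a metric on the surface. Cut the surface into a polygon along a graph whose image is almost as short as possible. A long side of the polygon must pass very close to another side. The chord between them either closes up to an essential simple curve in the kernel, or can be exchanged for a longer piece of the graph. Hence no side is long, and finiteness follows. The only geometric estimate is one inequality for a triangle, and orientability plays no role.

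Shortening a minimal graph by a short cut is not a new idea. White [17] does it for carrier graphs in hyperbolic 3-manifolds. Duncan and Fulthorp [7] and Chakraborty, Choi and Nag [4] shorten quadratic words over hyperbolic groups, using thin polygons as in [13]. These are the closest arguments I know, and Barnard [1] obtains a bound of the same nature as 2.3 for actions of positive injectivity radius. The simplification offered here is to make the chord *shorter than the systole of the target*. One chord and one exchange then suffice, with no induction on the genus.

Sections 1 and 2 contain the argument, and section 3 deduces the Classification Theorem. Section 4 applies the same argument to the inhomogeneous finiteness theorem ([14], 6.6). No result of [14] is used. Its theorems on minimal surfaces, free products and the growth of genus are not reproved.

## 1. PRELIMINARIES ON GEODESIC POLYGONS

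**1.1.** Throughout, $M$ is a complete connected Riemannian manifold with sectional curvature at most $-k<0$. We assume the **growth condition**: for every $C$, the set of points where the injectivity radius is at most $C$ is compact. Any closed negatively curved manifold qualifies. The group $G=\pi_1(M,x_0)$ is called **geometrically hyperbolic**. In [14] a lower curvature bound and uniform charts are required as well; we shall not need them.

Rescale so that $k=1$. The growth condition bounds the injectivity radius away from zero, so we can fix $\eta>0$ and $R>2\eta$ such that

$$\text{every loop in } M \text{ of length}\le 3\eta \text{ is contractible},\qquad \sinh R\,\sinh\eta\ge 1 .$$

Let $X$ be the universal cover of $M$, and write $|xy|$ for the distance in $X$. We use the following textbook facts ([3], II.1, II.2, II.4).

- $M$ is aspherical and $G$ is torsion-free. Every path in $M$ is homotopic rel ends to a unique geodesic, which is no longer than the path.
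- The angles of a triangle in $X$ do not exceed those of the triangle in $\mathbb H^2$ with the same side lengths.
- The nearest-point projection $P$ of $X$ to a segment $\sigma$ is continuous. If $x\notin\sigma$, then at $P(x)$ the segment $[P(x),x]$ makes an angle $\ge\pi/2$ with each direction into $\sigma$.

**1.2. Lemma.** *Let $a,p,z\in X$ with $p\ne a$ and $z\ne a$. Suppose that $z=p$ or $\angle apz\ge\pi/2$. Then $\theta=\angle paz$ is acute and $\tan\theta<1/\sinh|ap|$.*

*Proof.* By comparison we may work in $\mathbb H^2$. If the triangle is degenerate, then $\theta=0$. Otherwise the perpendicular to $[a,p]$ at $p$ meets $[a,z]$ at a point $q$, and the right triangle $apq$ gives $\tan\theta=\tanh|pq|/\sinh|ap|$. Q.E.D.

**1.3. Lemma.** *Consider a closed geodesic polygon in $X$ with at most $N$ sides; self-intersections and sides of length zero are allowed. Let $\sigma$ be a side of length greater than $2NR$. Then there are a point $a\in\sigma$, farther than $R$ from the ends of $\sigma$, and a point $b$ interior to another side, such that $|ab|<\eta$.*

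*Proof.* Project the vertices to $\sigma$. Their images include both ends of $\sigma$ and leave a gap longer than $2R$. Let $a$ be the midpoint of this gap. The other sides form a path joining the ends of $\sigma$, so $a=P(b)$ for a point $b$ on one of them, say $\tau$. By the choice of $a$, the point $b$ is not a vertex. We may assume $b\neq a$.

The two angles between $[b,a]$ and $\tau$ add up to $\pi$, so $\angle abz\ge\pi/2$ for some end $z$ of $\tau$. Put $u=P(z)$, so that $|au|>R$. Lemma 1.2 applies to the triangles $abz$ and $auz$. Their angles $\theta_1,\theta_2$ at $a$ satisfy $\theta_1+\theta_2\ge\angle bau\ge\pi/2$. Therefore

$$1\le\tan\theta_1\tan\theta_2<\frac1{\sinh|ab|\,\sinh R},$$

and $|ab|<\eta$. Q.E.D.

## 2. THE EXISTENCE THEOREM FOR SHORT SPINES

**2.1.** Surfaces are connected and need not be orientable; graphs and curves on them are piecewise linear. A simple closed curve is **essential** if it is not contractible. A contractible one bounds a disc ([8], Theorem 1.7). A homomorphism $\pi_1(\Sigma)\to G$ is **essentially injective** if it kills no essential simple closed curve.

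In this section $\Sigma$ is closed, $\chi(\Sigma)\le0$, and $N=6(1-\chi(\Sigma))$. Since $M$ is aspherical, every homomorphism $\rho:\pi_1(\Sigma)\to G$ is induced by a map $\Sigma\to M$. Fix the free homotopy class of this map.

**2.2. Definition.** Present $\Sigma$ as a polygon $D$ with its sides glued in pairs. The image $\Gamma$ of $\partial D$ is called a **spine**. A **net** for $\rho$ is a pair $(\Gamma,f)$, where $\Gamma$ is a spine and $f:\Sigma\to M$ is a map in the fixed class which is rectifiable on the edges of $\Gamma$. The length of an edge is that of its image path, and the length of the net is the sum over its edges. The net is **reduced** if all vertices have valence at least three and all edges map to geodesics, possibly constant.

Any net can be made reduced without increasing its length. Erase edges with a free end, forget vertices of valence two, and straighten $f$ on the edges, extending the homotopy over $\Sigma$. The graph cannot shrink to a point or a circle, because $\chi(\Gamma)=\chi(\Sigma)-1<0$.

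If a reduced net has $V$ vertices and $E$ edges, then $V-E=\chi(\Sigma)-1$ and $3V\le 2E$. So its polygon has $2E\le N$ sides.

**2.3. Theorem.** *If $\rho$ is essentially injective, it has a reduced net with all edges of length at most $2NR$.*

*Proof.* Let $L$ be the infimum of the lengths of all nets for $\rho$. Choose a reduced net $(\Gamma,f)$ of length less than $L+\eta$. Lift $D\to\Sigma\to M$ to a map $F:D\to X$. Then $F|_{\partial D}$ is a geodesic polygon with at most $N$ sides. On any chord of $D$ with ends $x,y$, the map $f$ is homotopic rel ends to a geodesic of length $|F(x)F(y)|$.

Suppose that a side $\sigma$ of $D$ is longer than $2NR$. Lemma 1.3 gives a point $a\in\sigma$ and a point $b$ on another side with $|F(a)F(b)|<\eta$. Let $I\subset\sigma$ be the segment with midpoint $a$ whose two halves have length $2\eta$. It is interior to $\sigma$, since $R>2\eta$. Let $I'$ and $a'$ be the segment and the point of $\partial D$ which are glued to $I$ and $a$. There are two cases.

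(i) $b\in I'$. Then $|F(a)F(a')|<3\eta$. The chord $aa'$ closes up in $\Sigma$ to a simple curve $c$ which crosses $\Gamma$ exactly once. The loop $f(c)$ is homotopic to one of length less than $3\eta$, so it is contractible. By essential injectivity, $c$ bounds a disc $\Delta$. The graph $\Gamma\cap\Delta$ has exactly one vertex of valence one, so it contains a cycle. This cycle lies inside a disc and therefore separates $\Sigma$. That is impossible, because $\Sigma\setminus\Gamma$ is connected and dense.

(ii) $b\notin I'$. The chord $ab$ cuts $D$ into two discs, each containing one half of $I$. The segment $I'$ avoids $a$ and $b$, so it lies in just one of these discs. Let $J$ be the half of $I$ in the other. Gluing $J$ to its partner in $I'$ joins the two discs into a single polygon. Thus we obtain a new spine from $\Gamma$ by adding the chord $ab$ and erasing the interior of the image of $J$. Straighten $f$ on the chord. We have added less than $\eta$ and erased $2\eta$, so the new net is shorter than $L$. This is impossible too. Q.E.D.

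## 3. THE CLASSIFICATION THEOREM FOR HOMOGENEOUS QUADRATIC EQUATIONS IN GEOMETRICALLY HYPERBOLIC GROUPS

**3.1. Definition.** An **elementary pinch** of a closed surface either collapses an essential separating simple closed curve to a point, or fibres a torus or a Klein bottle over a circle, with connected fibre. A **pinch** is obtained by applying elementary pinches successively to the surfaces which arise. Up to homotopy, its target is a wedge of closed surfaces and circles.

**3.2. Theorem (Reznikov).** *Let $G$ be geometrically hyperbolic, and let $\Sigma$ be a closed surface other than the sphere, orientable or not.*

(i) *Up to conjugation in $G$ and automorphisms induced by homeomorphisms of $\Sigma$, there are finitely many essentially injective homomorphisms $\pi_1(\Sigma)\to G$.*

(ii) *Every homomorphism $\rho:\pi_1(\Sigma)\to G$ factors as*

$$\pi_1(\Sigma)\xrightarrow{\ \delta_*\ }\pi_1(\Sigma_1)*\cdots*\pi_1(\Sigma_r)*\mathbb Z*\cdots*\mathbb Z*\mathbb Z_2*\cdots*\mathbb Z_2\longrightarrow G .$$

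*Here $\delta$ is a pinch and $\chi(\Sigma)\le\chi(\Sigma_i)\le0$. The second arrow is trivial on the factors $\mathbb Z_2$, which do not occur for orientable $\Sigma$. Its restrictions $\varphi_i$ to $\pi_1(\Sigma_i)$ are essentially injective. In every such factorization, each $\varphi_i$ belongs to one of the finitely many classes given by* (i) *for $\Sigma_i$.*

The finiteness holds whatever the pinch and the number of factors $\mathbb Z$ (the *defect* of [14]). So this contains Theorems 5.3 and 5.5 of [14].

Part (ii) rests on the classical genus reduction, which we include for completeness.

**3.3. Lemma.** *Suppose that $\varphi:\pi_1(S)\to G$ kills an essential simple closed curve $c$ on a closed surface $S$. Then either $S$ is a projective plane, or $\varphi$ factors through an elementary pinch.*

*Proof.* If $c$ separates, collapse it. Otherwise define a subsurface $T$ as follows. If $c$ is one-sided, $T$ is a regular neighbourhood of $c$. If $c$ is two-sided, $T$ is a regular neighbourhood of $c\cup d$, where $d$ is a simple closed curve crossing $c$ once.

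The separating curve $\partial T$ represents $c^2$ or $cdc^{\pm1}d^{-1}$, so $\varphi$ kills it. If it is essential, collapse it. If not, $S$ is $T$ with a disc attached. For one-sided $c$ this is a projective plane. For two-sided $c$ we get $\chi(S)=0$, and cutting along $c$ leaves an annulus. Then $S$ fibres over a circle with fibre $c$, and $\varphi$ factors through this fibration. Q.E.D.

*Proof of the theorem 3.2.* (i) Since $G$ is torsion-free, the projective plane has no essentially injective homomorphisms. So let $\chi(\Sigma)\le0$.

There are finitely many ways to pair the sides of a polygon with at most $N$ sides. Hence, up to homeomorphisms of $\Sigma$, the spines of reduced nets form a finite list. For each $\Gamma$ in the list fix a vertex $v$ and a maximal tree. They give generators of $\pi_1(\Sigma,v)$ represented by loops of at most $N$ edges.

Let $\rho$ be essentially injective. After twisting $\rho$ by a homeomorphism, 2.3 gives a net $(\Gamma,f)$ with $\Gamma$ in the list and all edges of length at most $2NR$. The generators go to loops at $f(v)$ of length at most $C=2N^2R$. One of these loops is not contractible, because $\rho$ is nontrivial. By the growth condition, $f(v)$ lies within a distance $C'$ of $x_0$, where $C'$ does not depend on $\rho$.

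Thus a conjugate of $\rho$ sends every generator to the class of a loop at $x_0$ of length at most $C+2C'$. There are finitely many such classes, since $G$ acts discretely on $X$ and closed balls of $X$ are compact. This proves (i).

(ii) Apply 3.3 as long as possible, choosing the curves away from the points where earlier pieces are attached. Collapsing an essential separating curve replaces a surface $S$ by $S_1\vee S_2$. Neither piece is a sphere, and $\chi(S_1)+\chi(S_2)=\chi(S)+2$. So $\chi(S)<\chi(S_i)\le1$, and the process stops.

What remains consists of circles, projective planes, and surfaces on which the homomorphism is essentially injective. The projective planes arise only for nonorientable $\Sigma$, and their groups are killed because $G$ is torsion-free. The last assertion is (i) applied to $\Sigma_i$. Q.E.D.

**3.4. Remark.** If $\chi(S)<0$, then by 3.3 a homomorphism which kills no essential *separating* simple curve is already essentially injective. So 3.2(i) also gives Lemma 5.4 of [14].

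## 4. INHOMOGENEOUS EQUATIONS OF MINIMAL GENUS

**4.1.** The **genus** of $w\in[G,G]$ is the least number of commutators with product $w$. Culler [5] proved a finiteness theorem for expressions of minimal genus in free groups. Reznikov ([14], 6.6) extended it to geometrically hyperbolic groups, giving the argument when $w$ is not a proper power. That restriction is not needed here.

**4.2. Theorem.** *Let $G$ be geometrically hyperbolic, and let $w\in[G,G]$ have genus $g\ge1$. The solutions of $[x_1,y_1]\cdots[x_g,y_g]=w$ form finitely many orbits under the automorphisms of the free group $F_{2g}$ which fix the word on the left.*

*Proof.* Let $\Sigma$ be the orientable surface of genus $g$ with one boundary circle, based at $p\in\partial\Sigma$. Let $\gamma$ be the geodesic loop at $x_0$ representing $w$. Every solution is induced by a map $f:\Sigma\to M$ with $f|_{\partial\Sigma}=\gamma$. We keep all homotopies fixed on $\partial\Sigma$.

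If a simple closed curve $c$ in the interior of $\Sigma$ has contractible image, then it bounds a disc. Indeed, otherwise cut along $c$, cap with discs, and keep the component containing $\partial\Sigma$. This gives a surface of smaller genus spanning $\gamma$, contrary to the definition of $g$.

Define nets as in 2.2, except that some sides of $D$ remain unglued and form $\partial\Sigma$. The point $p$ is always a vertex, and in a reduced net it may have valence two. Now $V-E=-2g$ and $3V-1\le2E$, so the polygon of a reduced net has at most $N=12g+2$ sides.

The proof of 2.3 applies to every glued side $\sigma$. In case (i) the curve $c$ is interior and bounds a disc by the preceding observation. In case (ii) nothing is erased from $\partial\Sigma$. We obtain a reduced net whose interior edges have length at most $2NR$. Its boundary edges are no longer than $\gamma$.

The possible spines form a finite list up to homeomorphisms which fix $p$ and preserve the orientation of $\partial\Sigma$. These homeomorphisms induce automorphisms of $F_{2g}$ fixing the boundary word. For each spine in the list, fixed generators of $\pi_1(\Sigma,p)$ go to loops at $x_0$ of bounded length. This leaves finitely many possibilities. Q.E.D.
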